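\documentclass{amsart}
\usepackage{amsmath, amssymb, mathrsfs}

\def\w{{\omega}}
\def\ee{{\mathbf{e}}}
\def\BC{{\mathbb{C}}}
\def\BZ{{\mathbb{Z}}}
\def\BF{{\mathbb{F}}}
\def\BM{{\mathbb{M}}}
\def\BB{{\mathbb{B}}}
\def\GG{{\mathcal{G}}}
\def\HH{{\mathscr{H}}}
\def\LL{{\mathfrak{L}}}
\def\Cx{{\BC^{\times}}}
\newcommand\Quad{\operatorname{Quad}}
\newcommand\Spin{\operatorname{Spin}}
\newcommand\Alt{\operatorname{Alt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Modular quasi-Hopf algebras and quasisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mason and Ng decided when their generalized twisted quantum double $D^{\w}(G,A)$ is modular, assuming that the finite group $G$ has exactly one involution and that it generates $A$. We settle the question for every finite quasisimple group $G$ and every central subgroup $A$. When $|A|=2$ the groups admitting a modular double form a short list, which includes several families of Lie type and the double covers of $F_4(2)$ and of five sporadic groups. We also prove a converse of the theorem of Mason and Ng for all finite groups whose Sylow $2$-subgroups have cyclic center. A by-product is that $H_3(6.Fi_{22},\BZ)\cong\BZ_6$.
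\end{abstract}
\maketitle

\noindent Table of Contents\\
1.\ Introduction and statement of results.\\
2.\ Background and notation.\\
3.\ Admissibility and quadratic forms.\\
4.\ The quadratic forms of a simple group.\\
5.\ Modularity and some consequences.

\section{Introduction and statement of results}

Let $G$ be a finite group, $A$ a central subgroup, and $\w$ a normalized $3$-cocycle on $G$ with values in $\Cx$. Subject to a cohomological condition called \emph{$\w$-admissibility} of $A$, Mason and Ng \cite{MN1} constructed a quasi-Hopf quotient $D^{\w}(G,A)$ of the twisted quantum double $D^{\w}(G)$. The construction produces a quadratic form on $A$, and the module category of $D^\w(G,A)$ is modular precisely when this form is nondegenerate. With $A$ understood, we call the class $[\w]$ \emph{admissible} if some $D^{\w}(G,A)$ exists, and \emph{modular} if some $D^{\w}(G,A)$ is modular.

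\medskip
The Main Theorem of \cite{MN2} concerns the case where $A$ is the only subgroup of order $2$ in $G$. The Sylow $2$-subgroup of $H^3(G,\Cx)$ is then cyclic. The theorem says that $[\w]$ is modular if, and only if, its $2$-part generates this subgroup, so that one half of all classes are modular. The quasisimple groups covered by it are $SL_2(r)$ with $r$ odd and some covers of $\Alt_6$ and $\Alt_7$. Two more, $2.J_2$ and $2.Co_1$, are treated in \cite[Theorem 5.5]{MN2}. The purpose of this paper is to treat \emph{all} quasisimple groups, and to show that the hypothesis of one involution is forced in a much larger class of finite groups.

\medskip
Simple groups are named as in the Atlas \cite{At}, except that alternating groups are written $\Alt_n$. We write $n_\ell$ for the $\ell$-part of an integer $n$.

\medskip\noindent
\textbf{Main Theorem.} Let $G$ be any finite group, $A=\langle a\rangle$ a central subgroup of order $2$, and $P$ a Sylow $2$-subgroup of $G$.

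\smallskip\noindent
(I) $G$ has a modular class if, and only if, $P$ has one. In that case exactly one half of the admissible classes are modular.

\smallskip\noindent
(II) Suppose that $Z(P)$ is cyclic. Then $[\w]$ is modular if, and only if, $a$ is the only involution of $G$ and the $2$-part of $[\w]$ generates the Sylow $2$-subgroup of $H^3(G,\Cx)$.

\smallskip\noindent
(III) Suppose that $G$ is quasisimple. Put $S=G/Z(G)$ and $m=|H^2(G,\Cx)|_2$. Then $G$ has a modular class if, and only if, one of the following holds, where $r$ is an odd prime power:
\begin{enumerate}
\item $S\cong L_n(r)$ or $U_n(r)$, and $n_2\leq 2m^2$;
\item $S\cong S_{2n}(r)$ with $n$ odd, or $S\cong E_7(r)$;
\item $G\cong\Omega^{\pm}_{2n}(r)$ with $n\geq5$ odd;
\item $G\cong \Spin^+_{2n}(r)$ with $6\le n\equiv 2 \pmod 4$, and $a$ acts as $-1$ on the natural module;
\item $S\cong \Alt_7,\ F_4(2),\ M_{12},\ J_2,\ HS$ or $Ru$;
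\item $S\cong L_3(4)$ or $M_{22}$, and $a$ is not a square in $Z(G)$.
\end{enumerate}
For these groups every class is admissible, and the modular classes are the half of $H^3(G,\Cx)$ restricting nontrivially to $A$, with one exception. If $S\cong L_3(4)$ and $H^2(G,\Cx)$ is not cyclic, then one half of the classes are admissible and one quarter are modular.

\medskip
Part (III) is the case $|A|=2$ of Theorem \ref{t:all}, in which $A$ is an arbitrary central subgroup. The method is to fix the quadratic form and ask whether it occurs for some $\w$. This avoids computing $H^3(G,\Cx)$, and reduces all questions about the covers of $S$ to one group $Q(S)$ of quadratic forms on the Schur multiplier of $S$. Section \ref{s:simple} determines $Q(S)$ for all but three simple groups. For $Sz(8)$, $U_6(2)$ and ${}^2E_6(2)$ we determine it only up to characters of order $2$, which has no effect on modularity. The proofs use the classification of finite simple groups.

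\medskip
The general framework is not new. The obstruction in Theorem \ref{t:exact} is a case of the $H^4$-obstruction of Etingof, Nikshych and Ostrik \cite{ENO} (see also \cite{CGPW}), and part (I) follows quickly from it. Gannon and Riesen \cite{GR} identified the modular $D^\w(G,A)$ with algebras of Naidu \cite{Na} and related them to orbifolds of pointed vertex operator algebras. The analogue of our problem for compact Lie groups goes back to Dijkgraaf and Witten \cite{DW} and was worked out by Weis \cite{We}. For finite simple groups the closest work is that of Johnson-Freyd and Treumann \cite{JFT}, who computed $H_3$ for most sporadic groups and their covers. We use nine entries of their table, as well as their idea of drawing cocycles from exceptional Lie groups and from the Monster. Our contribution is parts (II) and (III), Theorem \ref{t:all}, and the rest of the computation of $Q(S)$.

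\section{Background and notation}

Throughout, $\ell$ is a prime, $X_\ell$ is the Sylow $\ell$-subgroup of a finite abelian group $X$, and $\ee(t)=\exp(2\pi i t)$. We often use a standard consequence of transfer: an $\ell$-subgroup of $Z(G)\cap G'$ lies in $H'$ for every subgroup $H$ of index prime to $\ell$.

\medskip
A \emph{quadratic form} on $A$ is a function $q:A\to\Cx$ such that $q(a^{-1})=q(a)$ and $(a,b)_q:=q(ab)/q(a)q(b)$ is a bicharacter. These functions form a group $\Quad(A)=\prod_\ell\Quad(A_\ell)$, and $\Quad(A_\ell)$ is an $\ell$-group. If $A$ is cyclic of order $d$, evaluation at a generator identifies $\Quad(A)$ with the group of $d$th roots of unity for $d$ odd, and of $2d$th roots of unity for $d$ even.

\medskip
When $g$ commutes with $x$ and $y$, put $\theta_g(x,y)=\w(g,x,y)\w(x,y,g)/\w(x,g,y)$. A \emph{datum} for $(G,A)$ consists of a normalized $3$-cocycle $\w$ and a normalized function $c:A\times G\to\Cx$ satisfying
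\begin{equation}\label{eq:datum}
\frac{c(a,x)c(a,y)}{c(a,xy)}=\theta_a(x,y),\qquad \frac{c(ab,x)}{c(a,x)c(b,x)}=\theta_x(a,b)
\end{equation}
for $a,b\in A$ and $x,y\in G$. An $\w$-admissible pair $(\tau,\nu)$ in the sense of \cite[\S3.1]{MN2} gives the datum $c(a,x)=\tau_a(x)/\nu(a)(x)$. Conversely, a datum gives the admissible pair $\tau_a=c(a,\cdot)$, $\nu=1$.

\medskip
The \emph{form} of a datum is $q(a)=c(a,a)$. It is a quadratic form, and $D^\w(G,A)$ is modular if, and only if, $(\cdot,\cdot)_q$ is nondegenerate (\cite[Theorem 5.5]{MN1}, \cite[\S4.2]{MN2}). If $A=\langle a\rangle$ has order $2$, then \eqref{eq:datum} gives
\begin{equation}\label{eq:two}
q(a)^2=\w(a,a,a).
\end{equation}
In this case modularity means $q(a)=\pm i$, so an admissible class is modular exactly when its restriction to $A$ is nontrivial. Super-modularity means $q(a)=-1$ \cite[Proposition 4.4]{MN2}.

\medskip
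Data can be multiplied pointwise. Let $\HH(G,A)$ be the group of data modulo those of the shape $(\delta f,\ f(x,a)/f(a,x))$, where $f$ is a normalized $2$-cochain. Let $Q(G,A)\subseteq\Quad(A)$ be the group of forms of all data.

\section{Admissibility and quadratic forms}

\subsection{An exact sequence}
Eilenberg and MacLane \cite{EM} identified $\Quad(A)$ with $H^4(K(A,2),\Cx)$. Put $\bar G=G/A$. The extension class $\alpha\in H^2(\bar G,A)$ is a map $B\bar G\to K(A,2)$, so it induces $\alpha^*:\Quad(A)\to H^4(\bar G,\Cx)$. As noted above, the next result is known in substance. We prove it in the form that we need.

\begin{thm}\label{t:exact}
There is an exact sequence
$$1\to H^3(\bar G,\Cx)\to\HH(G,A)\to\Quad(A)\xrightarrow{\alpha^*}H^4(\bar G,\Cx),$$
in which $\eta\mapsto(\inf\eta,1)$, and a datum is sent to its form.
\end{thm}
\begin{proof}
The nerve of $A$ is a simplicial abelian group. It acts freely on the nerve of $G$, with quotient the nerve of $\bar G$. On normalized integral chains, the shuffle product $*$ makes $C(A)$ a differential graded algebra and $C(G)$ a module over it. By Moore's theorem \cite{Mo}, the bar complexes $B(\BZ,C(A),C(G))$ and $B(\BZ,C(A),\BZ)$ compute the homology of the homotopy quotients $B\bar G$ and $K(A,2)$. The surjection between them given by the augmentation $C(G)\to\BZ$ realizes $\alpha$.

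Its kernel $R$ is free on the symbols $[u_1|\cdots|u_s]y$, where $s\geq0$ and $u_i$, $y$ are bar cells of positive degree of $A$, $G$ respectively. Such a symbol has degree $|y|+\sum(|u_i|+1)$. Apart from cells of $G$, the only symbols of degree at most $4$ are $[(a)](x)$ in degree $3$, and $[(a)](x,y)$ and $[(a,b)](x)$ in degree $4$. Their boundaries are given by
$$d([u]y)=u*y-[du]y-(-1)^{|u|}[u]dy .$$
Now $\w((a)*(x,y))=\theta_a(x,y)$ and $\w((a,b)*(x))=\theta_x(a,b)$. Hence the $3$-cochain equal to $\w$ on cells of $G$ and to $c(a,x)^{-1}$ on $[(a)](x)$ is a cocycle exactly when $(\w,c)$ is a datum. The coboundaries are the data factored out in Section 2. Thus $H^3(R,\Cx)=\HH(G,A)$.

Since $H^3(K(A,2),\Cx)=1$, the long exact cohomology sequence has the stated shape. Its first map is as stated, because the quasi-isomorphism to $C(\bar G)$ projects the cells of $G$ and kills the symbols with $s>0$. The connecting map sends a datum to a cocycle with value $c(a,b)^{\pm1}$ on $[(a)|(b)]$, for a universal sign. The isomorphism of \cite{EM} is evaluation on the cycles $[(a)|(a)]$. So the connecting map is $(\w,c)\mapsto q^{\pm1}$, and the sign does not affect exactness.
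\end{proof}

\begin{cor}\label{c:local}
{\rm(i)} If $\varphi:H\to G$ maps a central subgroup $Z$ into $A$, then $\varphi^*Q(G,A)\subseteq Q(H,Z)$.

{\rm(ii)} If $H\subseteq G$ has index prime to $\ell$, then $Q(G,A)_\ell=Q(H,A_\ell)$.
\end{cor}
\begin{proof}
For (i), pull back data. For (ii), note that $Q(G,A)=\ker\alpha^*$ and that $H\supseteq A_\ell$. Let $P$ be a Sylow $\ell$-subgroup of $H$. Restriction to $P/A_\ell$ is injective on the $\ell$-parts of both $H^4(G/A,\Cx)$ and $H^4(H/A_\ell,\Cx)$. Hence both sides equal $Q(P,A_\ell)$.
\end{proof}

\subsection{Admissibility and involutions}
For the dihedral group of order $8$, part (i) of the next Lemma is the anomaly of the projective semion found in \cite{CBVF}.

\begin{lem}\label{l:obstr}
Let $A=\langle a\rangle$ have order $2$. Then $q(a)=\pm1$ for all $q\in Q(G,A)$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] some involution $y\in G$ is conjugate to $ya$;
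\item[\rm(ii)] $G$ has subgroups $H_1,H_2$ with $[H_1,H_2]=1$ and $a\in H_1'\cap H_2'$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Restrict a datum $(\w,c)$ to the four-group $V=\langle y\rangle\times A$. A second datum on $V$ with the same form is obtained by restricting to $A$ and pulling back along the projection $V\to A$. By Theorem \ref{t:exact} the two differ by a class inflated from $V/A$. Evaluating on the normalized $3$-cycles $(v,v,v)$, $v\in V$, we obtain
$$\w(ya,ya,ya)=\w(y,y,y)\,\w(a,a,a).$$
Conjugate cycles are homologous in $G$, so $\w(a,a,a)=1$. Now use \eqref{eq:two}.

(ii) An expression for $a$ as a product of commutators in $H_j$ defines a closed oriented surface $\Sigma_j$ and a map $\Sigma_j\to B(H_j/A)$. It pulls the extension class back to the nonzero class $\sigma_j\in H^2(\Sigma_j,\BZ_2)$. Multiplication $H_1\times H_2\to G$ is a homomorphism, so we get a map $\Sigma_1\times\Sigma_2\to B\bar G$ pulling $\alpha$ back to $\sigma_1+\sigma_2$. If $q(a)=\pm i$, then $\alpha^*q$ is the image of the Pontryagin square of $\alpha$ under an embedding $\BZ_4\to\Cx$. The Pontryagin square of $\sigma_1+\sigma_2$ is $2\sigma_1\sigma_2$. Thus $\alpha^*q$ has value $-1$ on $\Sigma_1\times\Sigma_2$, and $q\notin Q(G,A)$.
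\end{proof}

\begin{thm}\label{t:converse}
Let $|A|=2$, and suppose that a Sylow $2$-subgroup $P$ of $G$ has cyclic center. If $G$ has a modular class, then $G$ has only one involution.
\end{thm}
\begin{proof}
Suppose that $P$ has a normal four-subgroup $V$. Then $V\cap Z(P)=A=\langle a\rangle$, so any $y\in V\setminus A$ is conjugate to $ya$. This contradicts Lemma \ref{l:obstr}(i). Hence every abelian normal subgroup of $P$ is cyclic. By \cite[Chapter 5, Theorem 4.10]{G}, $P$ is cyclic, generalized quaternion, or else dihedral or semidihedral of order at least $16$. In the last two cases $P$ contains a dihedral group of order $8$ with center $A$, which again contradicts Lemma \ref{l:obstr}(i). So $a$ is the only involution of $P$, and therefore of $G$.
\end{proof}

\subsection{Admissibility and perfect groups}
Call $H$ \emph{$\ell$-superperfect} if $H^1(H,\Cx)$ and $H^2(H,\Cx)$ have order prime to $\ell$. Let $Z$ be a central $\ell$-subgroup of such a group. Then $Z$ is $\w$-admissible for every $\w$. Indeed, each $\theta_z$ is a coboundary by \cite[Theorem 3.3]{MN2}, and the extension of $Z$ by $H^1(H,\Cx)$ in the definition of admissibility splits because the orders are coprime. Moreover $c$ is unique, since there is no nontrivial bicharacter on $Z\times H$. So there is a homomorphism
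$$H^3(H,\Cx)\to\Quad(Z(H)_\ell),\qquad [\w]\mapsto q_\w .$$
For a homomorphism $\varphi:J\to H$ of $\ell$-superperfect groups, uniqueness gives
\begin{equation}\label{eq:nat}
q_{\varphi^*\w}(z)=q_\w(\varphi(z))\qquad\text{if } z\in Z(J)_\ell \text{ and } \varphi(z)\in Z(H).
\end{equation}

\begin{lem}\label{l:power}
Let $\varphi_1,\dots,\varphi_k:J\to H$ be homomorphisms of $\ell$-superperfect groups which are conjugate under $H$ and have pairwise commuting images. Let $z\in Z(J)_\ell$, and suppose that $a=\prod\varphi_j(z)$ is central in $H$. Then $q_\w(a)=q_{\varphi_1^*\w}(z)^k$.
\end{lem}
\begin{proof}
Let $\Phi:J^k\to H$ be the product map and $p_j:J^k\to J$ the projections. By the K\"unneth formula, $J^k$ is $\ell$-superperfect, and $[\Phi^*\w]$ has the same $\ell$-part as $\prod_j p_j^*[\varphi_j^*\w]$. The classes $[\varphi_j^*\w]$ are all equal. Apply \eqref{eq:nat} to $\Phi$ and to the $p_j$ at $(z,\dots,z)$.
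\end{proof}

Now let $G$ be perfect, with representation group (universal central extension) $E$. Write $G=E/N$ and $A=B/N$, so that $N\subseteq B\subseteq Z(E)$. The group $E$ is $\ell$-superperfect for every $\ell$. Hence for each $Z\subseteq Z(E)$, Theorem \ref{t:exact} becomes
\begin{equation}\label{eq:wh}
1\to H^3(E/Z,\Cx)\xrightarrow{\inf} H^3(E,\Cx)\to Q(E,Z)\to1 .
\end{equation}
This is dual to a part of Whitehead's exact sequence; compare \cite{MMO} and \cite[\S2.2]{JFT}. For $[\w]\in H^3(G,\Cx)$, let $q_\w\in\Quad(Z(E))$ be the form of its inflation to $E$.

\begin{thm}\label{t:perfect}
The homomorphism $[\w]\mapsto q_\w$ maps $H^3(G,\Cx)$ onto the group of forms in $Q(E,Z(E))$ that are trivial on $N$. The class $[\w]$ is admissible if, and only if, $(B,N)_{q_\w}=1$. In that case the form of every datum $(\w,c)$ is the one induced by $q_\w$ on $B/N$.
\end{thm}
\begin{proof}
The first assertion follows from \eqref{eq:wh} with $Z=N$. A datum $(\w,c)$ for $(G,A)$ pulls back to the unique datum for $(E,B)$ with cocycle $\inf\w$. So $q_\w|_B$ is inflated from the form of $(\w,c)$, and $(B,N)_{q_\w}=1$.

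Conversely, suppose that $(B,N)_{q_\w}=1$. Then $q_\w|_B$ is inflated from a form $\bar q$ on $A$. These two forms have the same image in $H^4(E/B,\Cx)=H^4(\bar G,\Cx)$, and that image is trivial. Hence $\bar q$ is the form of a datum $(\w',c')$ for $(G,A)$. By \eqref{eq:wh} with $Z=B$, the inflation of $[\w/\w']$ to $E$ comes from a class $[\eta]$ on $\bar G$. Inflation from $G$ to $E$ is injective, so $[\w]=[\w'\inf\eta]$. This class is admissible.
\end{proof}

\subsection{Examples from Lie groups}
Let $\GG$ be a simply connected simple complex Lie group with maximal torus $T$. Normalize the invariant inner product so that short coroots have norm $2$. The center of $\GG$ is the coweight lattice modulo the coroot lattice, and it carries the form $\kappa(\lambda)=\ee((\lambda,\lambda)/2)$. Its values are as follows.
$$
\begin{array}{l|l|l}
\GG&\text{central element}&\kappa\\ \hline
SL_n&\text{the scalar }\ee(1/d),\ d\mid n&\ee(n(d-1)/2d^2)\\
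Sp_{2n}&-1&i^n\\
\Spin_n&\text{the generator $v$ of the kernel of }\Spin_n\to SO_n&-1\\
\Spin_{2n}&\text{either element over }-1&\ee(n/8)\\
E_6,\ E_7&\text{a generator}&\ee(2/3),\ \ee(3/4)
\end{array}
$$
The following is a version for finite groups of a calculation in \cite{DW}.

\begin{lem}\label{l:lie}
Let $\rho:G\to\GG$ be a homomorphism such that $Z=\rho(A)$ is central in $\GG$. Then $\rho^*q\in Q(G,A)$ for some $q\in\Quad(Z)$ whose order is a multiple of the order of $\kappa|_Z$. If $Z$ is cyclic, then $\rho^*\kappa\in Q(G,A)$.
\end{lem}
\begin{proof}
The space $B\GG$ is $3$-connected. The group $H^4(BT,\BZ)$ consists of the integer-valued quadratic forms on the cocharacter lattice, and a generator $u$ of $H^4(B\GG,\BZ)$ restricts to $(\lambda,\lambda)/2$. In the fibration $B\GG\to B(\GG/Z)\to K(Z,2)$, the class $u$ transgresses to some $q\in H^5(K(Z,2),\BZ)\cong\Quad(Z)$. This class vanishes on $B(\GG/Z)$, hence on $B(\rho(G)/Z)$. So $\rho^*q\in Q(G,A)$ by Theorem \ref{t:exact} and Corollary \ref{c:local}(i).

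If $q^k=1$, then $ku$ comes from $B(\GG/Z)$. Thus $k(\lambda,\lambda)/2$ is integral on the cocharacter lattice of $T/Z$, which says that $\kappa^k|_Z=1$. The last assertion follows because $\Quad(Z)$ is cyclic when $Z$ is.
\end{proof}

\begin{example}\label{e:char}
Let $G$ be perfect and $A$ an $\ell$-group. Suppose that $G$ has a representation of degree $n$ in which $A$ acts by scalars, through a character $\lambda$ of order $n_\ell$. Take $\GG=SL_n$ and $d=n_\ell$. Then $\kappa$ generates $\Quad(\lambda(A))$, so $Q(G,A)$ contains every form inflated from $A/\ker\lambda$.
\end{example}

\section{The quadratic forms of a simple group}\label{s:simple}

Let $S$ be a nonabelian finite simple group with representation group $E$. Put $M=Z(E)$ and $Q(S)=Q(E,M)$. Fix $\ell$ with $M_\ell\neq1$, and let $\tilde S$ be the quotient of $E$ by the $\ell'$-part of $M$. Then $\tilde S$ is $\ell$-superperfect, and $Q(S)_\ell=Q(\tilde S,M_\ell)$ by Corollary \ref{c:local}(ii). This group is invariant under automorphisms of $S$.

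\subsection{Groups of Lie type in characteristic different from $\ell$}
Suppose that $S=\mathbf G^F/Z(\mathbf G^F)$, where $\mathbf G$ is a simply connected simple algebraic group in characteristic $p\neq\ell$ and $F$ is a Steinberg endomorphism. The multiplier of $\mathbf G^F$ is a $p$-group \cite[\S6.1]{GLS}. So $\mathbf G^F$ is $\ell$-superperfect, $M_\ell=Z(\mathbf G^F)_\ell$, and $Q(S)_\ell=Q(\mathbf G^F,M_\ell)$. We identify $M_\ell$ with a central subgroup of the complex group $\GG$ of the same type. The identification depends on a choice of roots of unity, but the group generated by $\kappa|_{M_\ell}$ does not.

\begin{thm}\label{t:lie}
In this situation $Q(S)_\ell$ is generated by $\kappa|_{M_\ell}$.
\end{thm}
\begin{proof}
Step (I). \emph{Every $q=q_\w$ in $Q(S)_\ell$ is a power of $\kappa|_{M_\ell}$.}

Let $\mathbf G^F=SL_n(r)$ or $SU_n(r)$. Put $d=|M_\ell|$ and $k=n/d$, and let $J=SL_d(r)$ or $SU_d(r)$ respectively. Then $J$ contains a scalar $z$ of order $d$. If $J$ is quasisimple, it is $\ell$-superperfect as above. Otherwise $(J,\ell)$ is $(SL_2(3),2)$ or $(SU_3(2),3)$, and the same is true. (For $SU_3(2)=3^{1+2}{:}Q_8$, an involution inverts both $H_1$ and $H_2$ of $3^{1+2}$.) The $k$ embeddings of $J$ as a diagonal block are conjugate under signed permutation matrices of determinant $1$. By Lemma \ref{l:power}, $q$ is a $k$th power in the cyclic group $\Quad(M_\ell)$. The value $\ee(k(d-1)/2d)$ in the table shows that $\kappa|_{M_\ell}$ generates the $k$th powers.

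In the other classical types, $\ell=2$ and $r$ is odd. For $Sp_{2n}(r)$, Lemma \ref{l:power} applied to $n$ blocks $SL_2(r)$ gives $q(-1)\in\langle i^n\rangle$. Every spin group of dimension at least $7$ contains $\Spin_5(r)\cong Sp_4(r)$ with the same element $v$, so $q(v)=\pm1$ by \eqref{eq:nat}. This settles the spin groups with center $\langle v\rangle$.

Next let $\mathbf G^F=\Spin^+_{2n}(r)$ with $n\geq4$ even. The root homomorphisms $\varphi_\gamma:SL_2(r)\to\mathbf G^F$ are all conjugate under the monomial subgroup. Hence $\xi=q_{\varphi_\gamma^*\w}(-1)$ is a fourth root of unity independent of $\gamma$. The three central involutions are the products $\prod\varphi_\gamma(-1)$ over the following sets of orthogonal roots:
\begin{gather*}
\{e_1-e_2,\ e_1+e_2\},\\
\{e_1-e_2,\ e_3-e_4,\dots,e_{n-1}-e_n\},\qquad \{e_1+e_2,\ e_3-e_4,\dots,e_{n-1}-e_n\}.
\end{gather*}
By Lemma \ref{l:power}, $q$ takes the values $\xi^2,\xi^{n/2},\xi^{n/2}$ on them. So $q=\kappa^j$, where $\xi=i^j$.

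There remain the spin groups with cyclic center of order $4$, for which the rank is odd, and the types $E_6$, ${}^2E_6$ and $E_7$. In these cases $\kappa$ generates $\Quad(M_\ell)$.

\medskip
Step (II). \emph{$Q(S)_\ell$ contains a form whose order is a multiple of that of $\kappa|_{M_\ell}$.}

Let $P$ be a Sylow $\ell$-subgroup of $\mathbf G^F$. Regard $\mathbf G$ as a Chevalley group scheme over the Witt ring $W$ of $\overline\BF_p$. Each map $\mathbf G(W/p^{j+1})\to\mathbf G(W/p^j)$ is surjective, and its kernel is an $\BF_p$-vector space. Since $p\nmid|P|$, the obstructions in $H^2$ to lifting $P$ vanish, and $P$ lifts to $\mathbf G(W)$.

Each $z\in M_\ell$ also has a central lift of $\ell$-power order. The two lifts of $z$ differ by an $\ell$-element in the kernel of reduction, so they agree. An embedding $W\subseteq\BC$ now embeds $P$ in $\GG$ with $M_\ell$ central. Apply Lemma \ref{l:lie} and Corollary \ref{c:local}(ii).

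\medskip
The two Steps together prove the Theorem.
\end{proof}

\subsection{Alternating, sporadic and exceptional covers}
By the classification and the tables of multipliers \cite[\S6.1]{GLS}, the next Theorem lists every pair $(S,\ell)$ with $M_\ell\ne1$ that is not covered by Theorem \ref{t:lie}. Let $f$ be the form on a four-group with value $-1$ on all three involutions. It is nondegenerate.

\begin{thm}\label{t:rest}
The group $Q(S)_\ell$ is as follows.
$$
\begin{array}{c|l|l}
\ell&S&Q(S)_\ell\\ \hline
2&\Alt_7,\ L_3(4),\ F_4(2),\ M_{12},\ M_{22},\ J_2,\ HS,\ Ru&\Quad(M_2)\\
2&\Alt_n\,(n\geq8),\ S_6(2),\ G_2(4),\ Suz,\ Co_1,\ Fi_{22},\ \BB&\text{of order }2\ \ (|M_2|=2)\\
2&O_8^+(2)&\langle f\rangle\\
2&Sz(8),\ U_6(2),\ {}^2E_6(2)&\text{exponent $2$, contains }f\\ \hline
3&\Alt_6,\ \Alt_7,\ G_2(3),\ O_7(3),&\Quad(M_3)\\
&M_{22},\ J_3,\ Suz,\ Fi_{22},\ Fi_{24}'&\\
3&McL,\ O'N&1\\
3&U_4(3)&\langle\ee(\lambda_1^2/3),\ee(\lambda_2^2/3)\rangle
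\end{array}
$$
In the last row, $\lambda_1,\lambda_2:M_3\to\BZ_3$ define the two covers of type $3_1.U_4(3)$.
\end{thm}

\begin{proof}
Character degrees, subgroups and lifting orders quoted without reference are from \cite{At}.

\medskip
Case 1. \emph{Groups whose third homology is known.} By \eqref{eq:wh},
\begin{equation}\label{eq:ratio}
|Q(S)|=|H_3(E,\BZ)|/|H_3(S,\BZ)|.
\end{equation}
For $M_{12}$, $M_{22}$, $J_2$, $HS$, $Suz$, $Co_1$, $McL$, $O'N$, the table in \cite[\S1]{JFT} gives the ratios $4,24,4,4,6,2,1,1$. For $Fi_{22}$ it gives a ratio with $3$-part $3$. In these cases $\Quad(M)$ is cyclic, so a subgroup is determined by its order.

\medskip
Case 2. \emph{Alternating groups.} For $\ell=3$, apply Example \ref{e:char} to the representations of $3.\Alt_6$ and $3.\Alt_7$ of degrees $3$ and $6$. The group $2.\Alt_7$ has one involution, so it has a modular class by \cite{MN2}. For $n\geq8$, the embedding $2.\Alt_n\subseteq\Spin_n$ and Lemma \ref{l:lie} give the form with value $-1$. The Klein four-groups on $\{1,\dots,4\}$ and $\{5,\dots,8\}$ lift to commuting quaternion groups, so Lemma \ref{l:obstr}(ii) excludes $\pm i$.

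\medskip
Case 3. \emph{$S_6(2)$, $O_8^+(2)$, $O_7(3)$ and $G_2(3)$.} Let $S\subseteq S_1$ be simple groups with index prime to $\ell$. By transfer, the preimage of $S$ in $\tilde S_1$ is perfect. If the $\ell$-parts of the two multipliers have the same order, this preimage is $\tilde S$, and $Q(S)_\ell=Q(S_1)_\ell$ by Corollary \ref{c:local}(ii). For $\ell=2$ this applies to $S_6(2)\subseteq O_7(3)$ and $O_8^+(2)\subseteq O_8^+(3)$, of indices $3159$ and $28431$, and Theorem \ref{t:lie} gives the result. For $\ell=3$ it applies to $O_7(3)\subseteq Fi_{22}$, of index $14080$. Finally $3.G_2(3)\subseteq3.O_7(3)$ with the same center, so Corollary \ref{c:local}(i) deals with $G_2(3)$.

\medskip
Case 4. \emph{$U_4(3)$, $\ell=3$.} The group $3_1.U_4(3)$ has a faithful irreducible character of degree $15$. By Example \ref{e:char}, $Q(S)_3$ contains the stated subgroup, which has index $3$ in $\Quad(M_3)$. On the other hand $S$ has index $275$ in $McL$. Its preimage in $3.McL$ is therefore a perfect triple cover on which only the trivial form occurs. By Theorem \ref{t:perfect}, $Q(S)_3\neq\Quad(M_3)$.

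\medskip
Case 5. \emph{$L_3(4)$, $\ell=2$.} Here $M_2\cong\BZ_4^2$, and $4_2.L_3(4)$ has a faithful irreducible character of degree $20$. By Example \ref{e:char}, $\ee(\lambda^2/8)\in Q(S)$ for a surjection $\lambda:M_2\to\BZ_4$. An outer automorphism of order $3$ acts on $M_2$ without nontrivial fixed points. So the orbit of $\lambda$ is $\{\lambda,\mu,-\lambda-\mu\}$, where $\lambda,\mu$ is a basis of the dual group. The forms $\ee(\lambda^2/8)$, $\ee(\mu^2/8)$ and $\ee((\lambda+\mu)^2/8)$ generate $\Quad(M_2)$.

\medskip
Case 6. \emph{$F_4(2)$ and $Ru$.} The group $2.F_4(2)$ has a faithful real irreducible representation of degree $52$. It lifts to $\Spin_{52}$, since $2.F_4(2)$ is perfect with trivial multiplier. The central involution goes to an element over $-1$, where $\kappa=\ee(26/8)=i$. Apply Lemma \ref{l:lie}.

Griess and Ryba \cite{GRy} proved that $Ru\subseteq E_7(5)$. Its preimage in $2.E_7(5)$ is nonsplit, because $Ru$ has no nontrivial irreducible representation of degree at most $56$ in characteristic $5$ \cite{HM}. Apply Theorem \ref{t:lie} and Corollary \ref{c:local}(i).

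\medskip
Case 7. \emph{$G_2(4)$.} Let $M=\langle a\rangle$. The faithful representation $2.G_2(4)\to SL_{12}$ gives the form with value $-1$. Let $\gamma$ and $\delta$ be the short and long simple roots. In terms of root subgroups put
$$U_1=X_\delta X_{3\gamma+\delta}X_{3\gamma+2\delta},\qquad U_2=X_{\gamma+\delta},$$
and let $H_1,H_2$ be their preimages in $\tilde S$. We check the hypotheses of Lemma \ref{l:obstr}(ii).

The commutator relations give $[U_1,U_2]=1$, so commutators in $\tilde S$ define a bicharacter $U_1\times U_2\to M$. A torus element $t$ with $\delta(t)=1\neq\gamma(t)$ has order $3$, centralizes $U_1$, and satisfies $[U_2,t]=U_2$. The bicharacter is $t$-invariant, hence trivial. Thus $[H_1,H_2]=1$.

Short root involutions form the class $2B$ and lift to elements of order $4$. So $H_2\cong Q_8$ and $a\in H_2'$. The group $U_1$ is a Sylow $2$-subgroup of the long root subgroup $SL_3(4)$. The latter has no nontrivial irreducible character of degree less than $15$, so its preimage in $\tilde S\subseteq SL_{12}$ is nonsplit. By transfer $a\in H_1'$.

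\medskip
Case 8. \emph{$Sz(8)$.} There are three double covers, permuted by a field automorphism. In each of them, the involutions of $S$ lift to a single class of involutions. So a lift $y\in E$ of an involution $\bar y$ has order $2$, and the homomorphism $C_S(\bar y)\to M$ given by commutators with $y$ is nontrivial modulo each subgroup of order $2$. It is therefore onto, and $y$ is conjugate to $yz$ for all $z\in M$. By Lemma \ref{l:obstr}(i), every form in $Q(S)$ has values $\pm1$.

There is an embedding $Sz(8)\subseteq O_8^+(5)$ \cite{Kl}, and it lifts to $E\to\Spin_8^+(5)$. If $M$ did not map onto the center, one of the three $8$-dimensional representations would factor through $Sz(8)$. This is impossible, since a faithful representation of the $5'$-subgroup $2^{3+3}{:}7$ has degree at least $14$. In type $D_4$ we have $\kappa=f$, so $f\in Q(S)$ by Theorem \ref{t:lie} and Corollary \ref{c:local}(i).

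\medskip
Case 9. \emph{$U_6(2)$, $Fi_{22}$, ${}^2E_6(2)$ and the Baby Monster $\BB$, with $\ell=2$.} Let $a,a'$ be distinct commuting $3$-transpositions in the subgroup $Fi_{23}$ of the Monster $\BM$. The three involutions of $\langle a,a'\rangle$ lie in the class $2A$ of $\BM$. The four groups $\tilde S$ are, in order,
$$C_{Fi_{23}}(a,a'),\qquad C_{Fi_{23}}(a),\qquad C_\BM(a,a'),\qquad C_\BM(a).$$
Extend $a,a'$ to a set of $23$ commuting transpositions. Its normalizer in $Fi_{23}$ induces $M_{23}$ on it, and the product over each block of the Steiner system $S(4,7,23)$ is $1$. Choose a block $\{a,t_1,\dots,t_6\}$ not containing $a'$. The stabilizer of $a$, $a'$ and this block induces $\Alt_6$ on the $t_j$. Hence $y=t_1t_2t_3$ is conjugate to $t_4t_5t_6=ya$ in the first group, and so in all four. Lemma \ref{l:obstr}(i) gives $q(a)=\pm1$ for all $q\in Q(S)_2$. For $U_6(2)$ and ${}^2E_6(2)$ an outer automorphism permutes the three central involutions cyclically, so all values of $q$ are $\pm1$.

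For existence we use the moonshine anomaly $\w^\natural\in H^3(\BM,\Cx)$, the associator of the twisted modules of the Moonshine module. It is constructed in \cite[\S2]{JF} by means of conformal nets. For vertex operator algebras see \cite{DNR}, whose regularity hypothesis is supplied by \cite{Ri}. If $g\in\BM$ has order $n$ and the $g$-twisted module has lowest weight $h_g$, then the restriction of $\w^\natural$ to $\langle g\rangle$ has the same order as $\ee(nh_g)$.

Every $2A$-involution $z$ is the square of an element $g$ of class $4B$. This class has type $4|2+$ in \cite{CN}. Thus its McKay--Thompson series is invariant under $\tau\mapsto-1/8\tau$, and $h_g=7/8$. So $\w^\natural$ restricts to the square of a generator of $H^3(\langle g\rangle,\Cx)\cong\BZ_4$. By \cite[Theorem 4.11(ii)(a)]{MN2}, every datum for $(\langle g\rangle,\langle z\rangle)$ with this class has $q(z)=-1$. Hence the restriction of $\w^\natural$ to $C_\BM(z)\cong2.\BB$ has $q(z)=-1$. By \eqref{eq:nat}, the form of its restriction to $\tilde S$ is $-1$ on every central involution.

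\medskip
Case 10. \emph{$Fi_{24}'$.} The Monster has a subgroup $U.O_8^-(3)$ in which $U\cong3^8$ is the natural module, and the nonsingular vectors lie in the class $3A$. The stabilizer of such a vector $a$ is $H=U.O_7(3)$. Since $|H|_3=3^{17}$, its index in $C_\BM(a)=3.Fi_{24}'$ is prime to $3$. Now $H/a^\perp$ is a central extension of $O_7(3)$ by $\langle a\rangle$. Every form on $\langle a\rangle$ occurs for it, by Theorem \ref{t:exact} if it splits and by Case 3 if it does not. Apply both parts of Corollary \ref{c:local}.

\medskip
Case 11. \emph{$J_3$.} The result agrees with the table in \cite{JFT}; we give a direct proof. Let $\alpha\in H^2(J_3,\BF_3)$ be the class of $3.J_3$. The obstructions to the two nontrivial forms are the images of $\pm\alpha^2$ in $H^4(J_3,\Cx)$. So it suffices to show that $\alpha^2$ vanishes on a Sylow $3$-subgroup $P$.

We have $N(P)=3^2.3^{1+2}{:}8$. Here $|Z(P)|=9$, $P/Z(P)$ has exponent $3$, $P'=\Phi(P)$ is elementary abelian of order $27$, and an element $t$ of order $8$ acts faithfully on $V=P/P'$ (see also \cite[\S5.3]{GLS}). So the Jennings series is $P\supset P'\supset Z(P)\supset1$. The associated graded restricted Lie algebra $\LL$ is, as a Lie algebra, free nilpotent of class $3$ on $V$. Its cochain algebra is $\Lambda(x,y,z,u,v)$, with generators of weights $1,1,2,3,3$ and
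$$dx=dy=0,\qquad dz=xy,\qquad du=xz,\qquad dv=yz.$$
From these formulas, $H^2(\LL)$ lies in weight $4$ and $H^4(\LL)$ lies in weight $9$.

The cohomology of the restricted enveloping algebra $\mathfrak u(\LL)$ is the limit of a spectral sequence with terms $S^i(\LL^*)\otimes H^j(\LL)$ in degree $2i+j$, where the weights in the first factor are tripled \cite{Ma, FP}. In degree $2$ the weights are $3,4,6,9$, and the part of weight $6$ is $\Lambda^2V^*$. In degree $4$ the only weights below $9$ are $6$ and $7$, and the part of weight $6$ is $S^2V^*$. The eigenvalues of $t$ on $V$ are $\zeta,\zeta^3$ with $\zeta$ of order $8$. Thus $t$ has no nonzero fixed vector in $\Lambda^2V^*$ or $S^2V^*$, and $t^4$ acts as $-1$ in odd weights. It follows that the $t$-invariants of $H^2(\mathfrak u(\LL))$ have weight $4$, while those of $H^4(\mathfrak u(\LL))$ have weight greater than $8$.

By \cite{Q}, $\mathfrak u(\LL)$ is the graded algebra of $\BF_3P$ for the powers of the augmentation ideal. So $H^*(P,\BF_3)$ has a $t$-stable, increasing, multiplicative filtration $F_w$ such that $F_w/F_{w-1}$ is a subquotient of the weight $w$ part of $H^*(\mathfrak u(\LL))$. The class $\alpha|_P$ is $t$-invariant, so it lies in $F_4$. Its square is a $t$-invariant class of degree $4$ in $F_8$, and is therefore zero.
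\end{proof}

\section{Modularity and some consequences}

\subsection{Arbitrary central subgroups}
We keep the notation $S,E,M$. Let $G=E/N$ be a quasisimple group and $A=B/N$ any central subgroup.

\begin{thm}\label{t:all}
A class $[\w]\in H^3(G,\Cx)$ is modular if, and only if, the radical of $(\cdot,\cdot)_{q_\w}$ on $B$ is $N$. The proportion of modular classes in $H^3(G,\Cx)$ is
$$\prod_{\ell\,\mid\,|A|}\frac{\#\{q\in Q(S)_\ell:\ q|_{N_\ell}=1,\ (\cdot,\cdot)_q\text{ has radical }N_\ell\text{ on }B_\ell\}}{\#\{q\in Q(S)_\ell:\ q|_{N_\ell}=1\}},$$
where $Q(S)_\ell$ is given by Theorems \ref{t:lie} and \ref{t:rest}. For $Sz(8)$, $U_6(2)$ and ${}^2E_6(2)$, the factor at $\ell=2$ is $0$ if $|A_2|=2$ and $1/2$ if $|A_2|=4$.
\end{thm}
\begin{proof}
The criterion follows from Theorem \ref{t:perfect}. So does the formula, since the fibers of $[\w]\mapsto q_\w$ have equal size and the conditions can be checked one prime at a time. For the last three groups the forms in $Q(S)_2$ have values $\pm1$, so their bicharacters are alternating. A group of order $2$ has no nondegenerate alternating bicharacter. A four-group has just two alternating bicharacters, the trivial one and that of $f$. Since $f\in Q(S)_2$, each belongs to half of the forms.
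\end{proof}

Taking $N=1$ and $B=M$, and reading off which groups $Q(S)$ contain a nondegenerate form, we obtain the following.

\begin{cor}
Some $D^\w(E,Z(E))$ is modular if, and only if, $S$ is isomorphic to none of the following groups:
\begin{enumerate}
\item[\rm(i)] $L_n(r)$ or $U_n(r)$ with $\gcd(d,n/d)>1$, where $d=\gcd(n,r-1)$ or $\gcd(n,r+1)$ respectively;
\item[\rm(ii)] for odd $r$: $S_{2n}(r)$ with $n$ even, $O_{2n+1}(r)$ with $n\geq3$, or $O^{\epsilon}_{2n}(r)$ with $n\geq4$ and $r^n\not\equiv\epsilon1\pmod4$;
\item[\rm(iii)] $\Alt_n$ $(n\geq8)$, $S_6(2)$, $G_2(4)$, $Suz$, $Co_1$, $Fi_{22}$, $\BB$, $McL$, $O'N$. \qed
\end{enumerate}
\end{cor}

\subsection{Proof of the Main Theorem}
(I) The first assertion is Corollary \ref{c:local}(ii). The admissible classes form a group. By \eqref{eq:two}, the modular ones are those outside the kernel of restriction to $H^3(A,\Cx)\cong\BZ_2$.

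\medskip
(II) Combine Theorem \ref{t:converse} with the Main Theorem of \cite{MN2}, recalled in the Introduction.

\medskip
(III) Only $2$-parts matter, so we write $M,N,B$ for $M_2,N_2,B_2$. Then $|N|=m$. Fix $b\in B\setminus N$. By Theorem \ref{t:perfect}, the classes are equally distributed over the forms $q\in Q(S)_2$ with $q|_N=1$. A class is admissible when $(b,N)_q=1$, and it is modular when in addition $q(b)=\pm i$.

Suppose that $M$ is cyclic. Then $N=\langle b^2\rangle$ and $(b,b^2)_q=q(b)^4=q(b^2)$. So every class is admissible, and a modular class exists if, and only if, $q(b)=i$ for some $q\in Q(S)_2$. For $L_n(r)$ and $U_n(r)$ with $r$ odd, $b$ has order $2m$ and we may take $\kappa(b)=\ee(n(2m-1)/8m^2)$. Its order is divisible by $4$ exactly when $n_2\leq2m^2$, which is (1). For the orthogonal groups with $M\cong\BZ_4$ and for $M_{22}$, we have $Q(S)_2=\Quad(M)$, and the condition is that $b$ generates $M$. This gives (3), and (6) for $M_{22}$. In all other cases $|M|=2$, and Theorems \ref{t:lie} and \ref{t:rest} give (2) and (5).

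Suppose that $M$ is a four-group. By the same Theorems, $q(b)=\pm i$ happens only when $S=O^+_{2n}(r)$ with $r$ odd and $n\equiv2\pmod 4$, $b\neq v$, and $q=\kappa^{\pm1}$. These forms take the value $1$ only at the identity, so $N=1$ and every class is admissible. This is (4).

There remains $S=L_3(4)$, where $M\cong\BZ_4^2$ and $Q(S)_2=\Quad(M)$. If $a$ is a square in $Z(G)$, we may take $b=x^2$ with $x\in M$, and then $q(b)=q(x)^4=\pm1$. Otherwise some homomorphism $M\to\BZ_2$ kills $N$ but not $b$. We can then write
$$M=\langle b\rangle\times\langle x\rangle,\qquad N=\langle b^2\rangle\times N_0,\qquad N_0\subseteq\langle x\rangle .$$
A form on $M$ is given by arbitrary eighth roots of unity $q(b),q(x)$ and an arbitrary fourth root of unity $(b,x)_q$. It is trivial on $N$ exactly when $q(b)^4=1$, $q|_{N_0}=1$ and $(b,N_0)_q\subseteq\{\pm1\}$. Half of these forms have $q(b)=\pm i$. Independently of this, the condition $(b,N_0)_q=1$ holds for all of them if $N_0=1$, and for half of them if $N_0\neq1$. Finally, $N_0\neq1$ says that $H^2(G,\Cx)$ is not cyclic. This gives (6) and the stated exception. \qed

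\subsection{Some sporadic examples}
The table of \cite{JFT} gives $H_3(Fi_{22},\BZ)=0$, but only bounds the order of the $2$-part of $H_3(6.Fi_{22},\BZ)$ by $4$. It also leaves the entries for $Ru$, $Fi_{24}'$ and $\BB$ open. Theorem \ref{t:rest} and \eqref{eq:ratio} yield the following.

\begin{cor}
$H_3(6.Fi_{22},\BZ)\cong\BZ_6$. For $S=Ru$, $Fi'_{24}$ and $\BB$, the ratio $|H_3(E,\BZ)|/|H_3(S,\BZ)|$ is $4$, $3$ and $2$ respectively. \qed
\end{cor}

\begin{remark}
The same tables govern super-modularity. For the double cover of any group in the second row of Theorem \ref{t:rest}, no class is modular and exactly one half are super-modular. This extends \cite[Theorem 5.5(ii)]{MN2} from $2.Co_1$ to $2.Suz$, $2.Fi_{22}$ and $2.\BB$, among others. Our results do not decide whether the double covers of $Sz(8)$, $U_6(2)$ and ${}^2E_6(2)$ have super-modular classes.
\end{remark}

\end{document}
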